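\documentclass{amsproc}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}

\def\P{{\mathbb P}}
\def\Q{{\mathbb Q}}
\def\Z{{\mathbb Z}}
\def\F{{\mathbb F}}
\def\K{{\mathbb K}}
\def\cO{{\mathcal O}}
\def\cC{{\mathcal C}}
\def\cE{{\mathcal E}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\OG}{OG}
\DeclareMathOperator{\SG}{SG}
\DeclareMathOperator{\ev}{ev}
\def\pt{{\rm pt}}

\begin{document}

\title[Non extendability of homogeneous varieties]{Fujita's non extendability
theorem for all homogeneous varieties and all codimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the homogeneous projective manifolds that are the zero locus of a
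regular section of an ample vector bundle, of any rank, on a smooth complex
projective variety. In dimension at least three we also describe the ambient
variety and the bundle.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A projective manifold $Y$ that sits positively inside another one, $X$, imposes
strong conditions on $X$, and often no such $X$ exists. Homogeneous manifolds
have been the main test for this principle since its systematic study began.

For ample divisors the answer is known. Sommese \cite{So1} excluded abelian
varieties of dimension at least two, and products of two factors of dimension at
least two. Fujita \cite[Thm.~5.2]{F1} excluded the Grassmannians other than
projective spaces and the Klein quadric. Watanabe \cite{Wa} then found the
complete list of homogeneous ample divisors. It consists of projective spaces,
their products with a curve, quadrics, the point-hyperplane flag varieties, the
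symplectic Grassmannians of lines $\SG(2,2l)$, and $F_4/P_4$.

In higher codimension, following \cite{So1}, one replaces ample divisors by zero
loci of sections of ample vector bundles. The Lefschetz theorem still holds, but
the vanishing of $H^1(Y,T_Y\otimes N_{Y/X}^\vee)$, on which Fujita's method
rests, is no longer available. The ambient varieties of projective spaces and
quadrics were classified by Lanteri and Maeda \cite{LM}, and abelian varieties
are known not to occur, see \cite{dFL1}. Several classes of fibrations of $Y$
extend to $X$ if the rank is smaller than the dimension of the fibers, see
\cite{BdFL} and \cite{dFL2}. The result closest to ours is due to Mu\~noz,
Occhetta and Sol\'a Conde \cite{MOS}, who proved that Fujita's theorem remains
true for Grassmannians of lines and bundles of rank two.

Here we solve the problem for every homogeneous manifold and every rank. By an
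{\it ample extension} of a projective manifold $Y$ we mean a pair $(X,E)$, where
$E$ is an ample vector bundle of rank $r\geq 1$ on a projective manifold $X$ of
dimension $\dim Y+r$, with a section whose zero scheme is isomorphic to $Y$.

\begin{thm}\label{thm:list}
A homogeneous projective manifold of dimension at least two has an ample
extension if and only if it is one of the following:
\begin{itemize}
\item a product $\P^b\times Z$, with $Z$ homogeneous and $0\leq\dim Z\leq b+1$;
\item the variety of point-line flags or of point-hyperplane flags in $\P^l$,
$l\geq 2$;
\item a smooth quadric;
\item the symplectic Grassmannian $\SG(2,2l)$, $l\geq 3$;
\item the variety $F_4/P_4$.
\end{itemize}
\end{thm}

Thus, in Picard number one, a homogeneous variety which is not an ample divisor
has no ample extension of any rank. For higher Picard number this is false. For
instance $\P^2\times\P^2$ is never an ample divisor, but it is the zero locus of
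a section of an ample bundle of rank two on $\P^2\times\P^4$. The necessity in
Theorem \ref{thm:list} follows from our main result, which describes the
extensions.

\begin{thm}\label{thm:main}
Let $(X,E)$ be an ample extension of rank $r$ of a homogeneous projective
manifold $Y$ of dimension $m\geq 3$, and set $n=m+r$. Then one of the following
holds:
\begin{enumerate}
\item $Y=\P^m$ and $(X,E)=(\P^n,\cO(1)^{\oplus r})$;
\item $Y=Q^m$ and $(X,E)$ is $(\P^n,\cO(2)\oplus\cO(1)^{\oplus r-1})$ or
$(Q^n,\cO(1)^{\oplus r})$;
\item $Y=\SG(2,2l)$, $l\geq 3$, and $(X,E)=(\Gr(2,2l),\cO(1))$;
\item $Y=F_4/P_4$ and $(X,E)=(E_6/P_1,\cO(1))$;
\item $X$ is a $\P^{b+r}$-bundle over a homogeneous manifold $Z$ with
$1\leq\dim Z\leq b+1$, the bundle $E$ restricts to $\cO(1)^{\oplus r}$ on the
fibers, and $Y$ is a $\P^b$-subbundle.
\end{enumerate}
\end{thm}

The proof rests on two obstructions, neither of which requires a bound on the
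rank. The first is that the variety of lines of $Y$ through a point has a class
divisible by the cotangent class, inside the variety of lines of $X$ through that
point. This conflicts with relations of low degree in the cohomology of $Y$,
often modulo $2$ or $3$. The second is that $c_r(E)$ survives a certain quantum
multiplication on $X$. For $Y$ of large index, this bounds the degree of $E$ in
terms of the Coxeter number. For the second one we adapt the method of \cite{OAI},
where point descendants are shown to be positive and their growth is compared with
the quantum recursion. What we add to that method is positivity in the presence of
a second insertion, such as $c_r(E)$.

Section \ref{sec:prelim} collects known facts and divides the varieties of Picard
number one into three classes. The two obstructions are proved in Sections
\ref{sec:lines} and \ref{sec:quantum}, and Section \ref{sec:E} completes the case
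of Picard number one. Theorem \ref{thm:main} is proved in Section
\ref{sec:proof}. In Section \ref{sec:fibrations} we construct the examples,
deduce Theorem \ref{thm:list}, and give an application to fibrations.

\subsection{Conventions and definitions.}\label{ssec:conv}
We work over the complex numbers. We write $\P(V)$ for the bundle of rank one
quotients of $V$, and $Q^m$ for the smooth quadric of dimension $m$. The
Grassmannian of $k$-dimensional subspaces of an $N$-dimensional space is
$\Gr(k,N)$, and $\OG(k,N)$, $\SG(k,N)$ are its orthogonal and symplectic versions.
Simple roots are numbered as in Bourbaki. A class $x\in H^{2j}$ has {\it degree}
$|x|=j$.

In Sections \ref{sec:prelim}--\ref{sec:E}, $Y=G/P$ is rational homogeneous of
Picard number one and dimension $m\geq 3$, with $G$ simple of Coxeter number $h$.
We denote by $H$ the ample generator of $\Pic(Y)$ and write $-K_Y=iH$. The pair
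$(X,E)$ is an ample extension of $Y$, of rank $r$ and dimension $n=m+r$. By
Theorem \ref{thm:lef} below, $H$ extends to an ample generator of $\Pic(X)$, which
we also call $H$. We write $\det E=cH$, so that
$$-K_X=\iota H,\qquad \iota=i+c .$$
A {\it line} is a rational curve of $H$-degree one. Restricting $E$ to a line of
$Y$ we see that $c\geq r$, and that the lines of $Y$ are free in $X$.

\section{Preliminaries}\label{sec:prelim}

\subsection{Generalities on homogeneous varieties}\label{ssec:homog}
The Schubert varieties, that is, the irreducible closed subsets stable under a
Borel subgroup, form a basis of $H_*(Y,\Z)$. Borel's presentation reads
\begin{equation}\label{eq:borel}
H^*(Y,\Q)=\Q[x_1,\dots,x_t]/(f_1,\dots,f_t),\qquad x_1=H .
\end{equation}
Here the $x_j$ and the $f_j$ are the basic invariants of the Weyl groups of $P$
and of $G$. In particular $|x_j|<h$ and $|f_j|\leq h$.

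Every $Y$ belongs to one of the following classes:
\begin{itemize}
\item[(A)] projective spaces and quadrics;
\item[(B)] $\OG(k,N)$ with $k\geq 2$ and $N-2k\geq 3$; $\SG(k,N)$ with $k\geq 3$;
$F_4/P_1$, $F_4/P_2$, $F_4/P_3$ and $G_2/P_2$;
\item[(C)] $\Gr(k,N)$ with $2\leq k\leq N/2$ and $N\geq 5$; the spinor varieties
$D_l/P_l$ with $l\geq 5$; the varieties of type $E$; $F_4/P_4$; and $\SG(2,2l)$
with $l\geq 3$.
\end{itemize}
The members of (C) with $m<2h$ are listed below. In each case the cohomology ring
is generated in degrees at most $g$.
$$
\begin{array}{l|c|c|c|c}
Y & m & i & h & g\\ \hline
\Gr(k,N),\ k(N-k)<2N & k(N-k) & N & N & k\\
D_l/P_l,\ l=5,6,7 & l(l-1)/2 & 2l-2 & 2l-2 & l-1\\
E_6/P_1 & 16 & 12 & 12 & 4\\
E_7/P_7 & 27 & 18 & 18 & 9\\ \hline
E_6/P_2 & 21 & 11 & 12 & 6\\
E_7/P_1 & 33 & 17 & 18 & 9\\
E_8/P_8 & 57 & 29 & 30 & 15\\
F_4/P_4 & 15 & 11 & 12 & 4\\
\SG(2,2l) & 4l-5 & 2l-1 & 2l & 2
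\end{array}
$$
In the classical cases we only need generation over $\Q$, which is given by the
Chern classes of the universal subbundle. In the exceptional cases it holds over
$\Z$, and moreover $b_4(Y)=1$; see \cite[Thms.~2--7]{DZ}. Note that $2g<m<2i$ in
every row.

\subsection{Topology and known extensions}
We use the Lefschetz--Sommese theorem in the following form, see \cite{So2} and
\cite[Thm.~7.1.1]{L}.

\begin{thm}\label{thm:lef}
Let $(X,E)$ be an ample extension of any projective manifold $Y$ of dimension
$m$. With coefficients in $\Z$ or in a field, the restriction $H^j(X)\to H^j(Y)$
is bijective for $j<m$ and injective for $j=m$. If $m\geq 3$, then
$\Pic(X)\cong\Pic(Y)$.
\end{thm}

\begin{lemma}\label{lem:2h}
Under the assumptions of \ref{ssec:conv} we have $m<2h$.
\end{lemma}

\begin{proof}
If $m\geq 2h$, the generators in (\ref{eq:borel}) extend to $X$, and the
extensions satisfy all the relations $f_j$. Hence $H^{m+1}=0$ on $X$, which is
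impossible because $n>m$.
\end{proof}

The two classifications that we quote are the following.

\begin{thm}\label{thm:known}
Under the assumptions of \ref{ssec:conv}:
\begin{itemize}
\item[(a)] {\rm (Lanteri--Maeda \cite{LM})} if $Y$ is in class {\rm (A)}, then
{\rm (1)} or {\rm (2)} of Theorem \ref{thm:main} holds;
\item[(b)] {\rm (Watanabe \cite{Wa})} if $r=1$, then one of {\rm (1)--(4)} of
Theorem \ref{thm:main} holds.
\end{itemize}
\end{thm}

\section{Lines through a point}\label{sec:lines}

The aim of this section is the following result.

\begin{prop}\label{prop:B}
No variety in class {\rm (B)} has an ample extension.
\end{prop}

\subsection{A divisibility property}\label{ssec:div}
Fix $y\in Y$. Let $M$ be the moduli scheme of pointed maps $(\P^1,0)\to(X,y)$ of
degree one. Such maps have no automorphisms and cannot break, so $M$ is
projective. It carries a universal $\P^1$-bundle $p:U\to M$, with a section
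$\sigma$ and a map $\ev:U\to X$ contracting $\sigma$ to $y$. Let $\psi$ denote the
cotangent line bundle along $\sigma$, and also its class.

The lines contained in $Y$ form a smooth subscheme $\cC\subset M$ of dimension
$i-2$, on which $\psi$ is ample. They are free in $X$, so $M$ is smooth of
dimension $i+c-2$ along $\cC$. We replace $M$ by the reduced union of its
irreducible components that meet $\cC$. Nothing is assumed about the
singularities of $M$ away from $\cC$.

Put $\eta=\ev^*H$. Then $\eta=\sigma+p^*\psi$ and $\eta\sigma=0$, so
$\eta^2=\eta\,p^*\psi$. For a class $x$ of positive degree on $X$ set
$\tau(x)=p_*\ev^*x$, as in \cite{AC}. Since $\ev^*x$ vanishes on $\sigma$, we have
$\ev^*x=\eta\,p^*\tau(x)$. Therefore
\begin{equation}\label{eq:tau}
\tau(H)=1,\qquad \tau(xx')=\psi\,\tau(x)\tau(x').
\end{equation}
The same construction sends classes on $Y$ to classes on $\cC$, compatibly with
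restriction.

\begin{lemma}\label{lem:class}
The sheaf $\cE_2=p_*(\ev^*E(-2\sigma))$ is locally free of rank $c-r$, and in
$H_*(M,\Z)$ we have
$$[\cC]=\psi^r\,c_{c-r}(\cE_2)\cap[M].$$
\end{lemma}

\begin{proof}
Since $E$ is ample, its summands on any line have positive degree. Hence
$\ev^*E(-j\sigma)$ has no higher cohomology on the fibers of $p$ for $j=1,2$. Its
direct image $\cE_j$ is thus locally free and commutes with base change, and
there is an exact sequence
$$0\to\cE_2\to\cE_1\to E_y\otimes\psi\to 0 .$$
The section defining $Y$ vanishes at $y$, so it gives a section of $\cE_1$ with
zero scheme $\cC$. The rank of $\cE_1$ is $c$, the codimension of $\cC$. Hence
$[\cC]=c_c(\cE_1)\cap[M]$.
\end{proof}

\begin{lemma}\label{lem:obstruction}
Let $\K$ be a field. Suppose that $\sum_\nu x_\nu x'_\nu=0$ in $H^{2e}(Y,\K)$,
where $2e\leq m$ and all the factors have positive degree. Set
$$z=\sum_\nu\tau(x_\nu)\tau(x'_\nu)\in H^{2e-4}(\cC,\K).$$
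Then $\int_\cC z\,w=0$ for every $w\in H^*(M,\K)$.
\end{lemma}

\begin{proof}
By Theorem \ref{thm:lef} the factors extend to $X$, and the relation holds on
$X$. So $z$ extends to $M$, where $\psi z=0$ by (\ref{eq:tau}). Now apply Lemma
\ref{lem:class}.
\end{proof}

To use this we need classes on $\cC$ that extend to $M$. Recall from
\cite[Thms.~4.3 and 4.8]{LaM} that if $P$ is associated with a long root, then
$\cC$ is homogeneous under the stabilizer of $y$.

\begin{lemma}\label{lem:onto}
There is a class $x\in H^{2i-2}(Y,\Z)$ with $\int_\cC\tau(x)=1$. If $P$ is
associated with a long root and $2i-2<m$, then the class $z$ of Lemma
\ref{lem:obstruction} is zero.
\end{lemma}

\begin{proof}
Let $B$ be a Borel subgroup fixing $y$, and let $T\subset\cC$ be a $B$-stable
irreducible closed subset. Then $p^{-1}(T)$ maps birationally onto a Schubert
variety $\widehat T\subset Y$, which determines $T$, and
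$\int_T\tau(x)=\int_{\widehat T}x$. Taking for $T$ the components of $\cC$ gives
the first assertion.

In the long root case we take for $T$ the Schubert varieties of $\cC$. We find
that every class on $\cC$ is of the form $\tau(x)$ with $|x|\leq i-1$. If
$2i-2<m$, all these classes extend to $M$, and we conclude by Poincar\'e duality.
\end{proof}

\subsection{Proof of Proposition \ref{prop:B}}\label{ssec:B}
Suppose first that $Y$ is equivariantly embedded in a Grassmannian $\Gr(k,V)$, so
that $H$ is the Pl\"ucker class. Let $S$ be the universal subbundle. A line
through $y$ is given by subspaces $A\subset S_y\subset A'$ of dimensions $k-1$ and
$k+1$. On $\cC$ put $\alpha=c_1(S_y/A)$ and $\beta=-c_1(A'/S_y)$, so that
$\psi=\alpha+\beta$. The line bundle $\ev^*S/A$ has class $\alpha-\eta$. Hence
$\ev^*c(S)=1-\eta/(1+\alpha)$, whose inverse is $1+\eta/(1-\beta)$. This gives
\begin{equation}\label{eq:chern}
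\tau(c_j(S))=-(-\alpha)^{j-1},\qquad \tau(c_j(V/S))=\beta^{j-1}.
\end{equation}

In the cases where we use this, $m>4$ and the stabilizer of $y$ is transitive on
the hyperplanes $A\subset S_y$. Let $Y_A\subset Y$ be the set of subspaces
containing $A$, and $\cC_A\subset\cC$ the variety of lines through $y$ in $Y_A$.
It is a fiber of the smooth map $\cC\to\P^{k-1}$. Its class is
$\alpha^{k-1}=\tau(c_2(S))^{k-1}$, which extends to $M$. So Lemma
\ref{lem:obstruction} implies
\begin{equation}\label{eq:fiber}
\int_{\cC_A}z=0 .
\end{equation}
For each variety in (B) we now give a relation that contradicts (\ref{eq:fiber})
or Lemma \ref{lem:onto}.

\smallskip
\noindent{\it Case $Y=\SG(k,N)$, $k\geq 3$.} The number $u=N-2k$ is even, and
$m=ku+k(k+1)/2\geq 2(u+2)$. Reduce the identity
$c(S)c(S^\vee)c(S^\perp/S)=1$ modulo $2$. In degree $u+2$ it gives
$$\sum_{j\geq 1}c_j(S)\cdot\big(c_j(S)\,c_{u+2-2j}(S^\perp/S)\big)=0
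\quad\mbox{in }H^*(Y,\F_2).$$
On $Y_A\cong\P^{u+1}$ we have $c(S)=1-H$ and $c_u(S^\perp/S)=H^u$. So $z$
restricts to $\psi^u$ on $\cC_A\cong\P^u$, against (\ref{eq:fiber}).

\smallskip
\noindent{\it Case $Y=\OG(k,N)$, $k\geq 2$, $u=N-2k\geq 3$.} Here the root is long
and $\cC=\P^{k-1}\times Q^{u-2}$, with hyperplane classes $\alpha$ and $\beta$.
We have $m=ku+k(k-1)/2$ and $i=u+k-1$, so $N\leq m$ and $2i-2<m$.

Let $l=\lfloor N/2\rfloor>k$. The class $c_l(V/S)$ is the push-forward from
$\P(S^\vee)$ of the $(l+k-1)$-th power of the hyperplane class of $Q^{N-2}$. This
power is divisible by $2$, because $2(l+k-1)>N-2$. Hence $c(S)c(V/S)=1$ gives
$$\sum_{j=1}^k c_j(S)\,c_{l-j}(V/S)=0\quad\mbox{in }H^{2l}(Y,\F_2).$$
By (\ref{eq:chern}), $z=\sum_{j=1}^k\alpha^{j-1}\beta^{l-j-1}$. On $Q^{u-2}$ the
class $\beta^t$ is nonzero modulo $2$ exactly when
$t\leq\lfloor u/2\rfloor-1=l-k-1$. Thus $z=\alpha^{k-1}\beta^{l-k-1}\neq 0$,
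against Lemma \ref{lem:onto}.

\smallskip
\noindent{\it Cases $Y=G_2/P_2$, $F_4/P_1$, $F_4/P_2$.} The roots are long, and
$(m,i)$ equals $(5,3)$, $(15,8)$, $(20,5)$. So Lemma \ref{lem:onto} applies.

The only Schubert surface of $G_2/P_2$ is the cone over the twisted cubic $\cC$.
Hence $H\cdot H=0$ modulo $3$, which gives $z=1\neq 0$.

By Chevalley's formula, the only Schubert threefold of $F_4/P_1$, with reduced
word $s_3s_2s_1$, has degree $2$. Those of $F_4/P_2$, with words $s_1s_3s_2$,
$s_2s_3s_2$, $s_4s_3s_2$, have degrees $4$, $2$, $4$. So in both cases
$H\cdot H^2=0$ modulo $2$, and $z=\psi$. But $(\cC,\psi)$ is
$(\SG(3,6),\cO(1))$ or $(\P^1\times\P^2,\cO(1,2))$, so $\psi$ is nonzero modulo
$2$.

\smallskip
\noindent{\it Case $Y=F_4/P_3$.} Here $m=20$ and we take $\K=\Q$. The variety $Y$
parametrizes a family of lines of $F_4/P_4\subset\P^{25}$, with total space
$F_4/P_{3,4}$. This embeds $Y$ in $\Gr(2,26)$, and $Y_A=B_3/P_3\cong Q^6$,
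$\cC_A\cong Q^4$.

The Levi subgroup has type $A_2\times A_1$. So the generators in (\ref{eq:borel})
are $H$, two classes of degree two, and the cubic invariant $x=t_1t_2t_3$ of
$A_2$, where $t_1+t_2+t_3=0$. Let $f$ be the sum of the sixth powers of the short
roots of $F_4$. It is a relation of degree six. On the Cartan subalgebra of $A_2$
the short roots restrict to $0$ and to the $\pm t_j$, each of the latter three
times. So $f$ restricts to $6\sum t_j^6$, and Newton's formula gives
$$f=18\,x\cdot x+\sum_\nu x_\nu x'_\nu,\qquad |x_\nu|\in\{1,2\}.$$

Let $\delta$ be the difference of the classes of the two families of $\P^3$'s in
$Q^6$, and write $x|_{Q^6}=\lambda\delta+\mu H^3$. Since $Y_A$ is a Schubert
variety, $H^*(Y,\Q)\to H^*(Q^6,\Q)$ is surjective, and so $\lambda\neq 0$. The
class $\tau(\delta)$ is the difference of the two families of planes in $Q^4$.
Thus
$$\int_{Q^6}x^2=-2\lambda^2+2\mu^2,\qquad
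\int_{Q^4}\tau(x)^2=2\lambda^2+2\mu^2 .$$
On $Q^6$ the classes $x_\nu$ and $x'_\nu$ are multiples of powers of $H$, so
$\int_{Q^4}\tau(x_\nu)\tau(x'_\nu)=\int_{Q^6}x_\nu x'_\nu$. Therefore
$$\int_{\cC_A}z=\int_{Q^6}f+72\lambda^2=72\lambda^2\neq 0,$$
against (\ref{eq:fiber}). This proves Proposition \ref{prop:B}. \qed

\section{Bounding the degree of $E$}\label{sec:quantum}

Some varieties in class (C), such as $\Gr(2,N)$, $D_5/P_5$ and $E_6/P_1$, have no
relations in the range covered by Theorem \ref{thm:lef}. We will use their
relations of higher degree, multiplied by $c_r(E)$, to prove the following bound.

\begin{prop}\label{prop:bound}
Under the assumptions of \ref{ssec:conv}, suppose that $m<2i$ and that
$H^*(X,\Q)\to H^*(Y,\Q)$ is surjective. Then $c-r\leq h-i$.
\end{prop}

For the rest of this section assume $m<2i$. Then $2\iota>n+1$, $\iota\geq 2$ and
$r<\iota$. For $d\geq 2$ and $\gamma\in H^{2j}(X,\Q)$ consider the genus zero
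descendant Gromov--Witten invariant
$$u_d(\gamma)=\langle\psi^{\iota d-1-j}\pt,\gamma\rangle_d
=\int_{[M_d]^{\rm vir}}\psi^{\iota d-1-j}\ev_2^*\gamma ,$$
see \cite{Be} and \cite{KM}. Here $M_d$ is the space of two-pointed stable maps of
degree $d$ that send the first marking $p_1$ to a fixed point $o\in X$. Its
virtual dimension is $\iota d-1$, and $\psi$ is the cotangent class at $p_1$.

We take $o$ very general, so that every rational curve through $o$ is free
\cite[II.3.11]{K}. The open part $M_d^\circ$ where the domain is irreducible is
then unobstructed. It is nonempty, because $X$ is covered by lines. Let $W_d$ be
its closure.

\begin{lemma}\label{lem:positive}
The class $\psi$ is nef on $M_d$. If $j=|\gamma|<\iota$, then
$$u_d(\gamma)=\int_{W_d}\psi^{\iota d-1-j}\ev_2^*\gamma .$$
In particular, for $j<\iota$ the functional $u_d$ on $H^{2j}(X,\Q)$ is a limit of
classes of effective $j$-cycles with rational coefficients.
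\end{lemma}

\begin{proof}
Take a family of stable maps in $M_d$ over a smooth projective curve. Let
$\Sigma$ be the component of the total space that contains the section $p_1$.
Then $\deg\psi=-p_1^2$. If $\Sigma\to X$ is not constant, the pull-back of $H$ to a
resolution of $\Sigma$ is nef, numerically nonzero and orthogonal to $p_1$. So
$p_1^2\leq 0$ by the Hodge index theorem. If $\Sigma\to X$ is constant, then after
a finite base change $\psi$ is pulled back from a moduli space of stable pointed
curves, where it is nef. This proves the first assertion.

The difference $[M_d]^{\rm vir}-[W_d]$ is supported on the boundary. So it is
enough to show that the integral vanishes on each irreducible
$T\subset M_d\setminus M_d^\circ$ of dimension $\iota d-1$.

At a general point of $T$ let $C_0$ be the component containing $p_1$. Let $d_0$
be its degree and $k$ the number of its special points other than $p_1$. By
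stability, each tree attached to $C_0$ has positive degree. So $d'=d-d_0\geq 1$,
and there are at most $d'$ such trees. Pulling back by the gluing morphism, we get
a map from a finite cover of $T$ to $\overline M_{0,k+1}(X,d_0)$ which preserves
$\psi$. Its image has dimension at most $\iota d_0+k-2$, since $C_0$ is either
contracted to $o$ or a free curve through $o$.

If $p_2\in C_0$, the whole integrand is pulled back from this image. In this case
$k\leq d'+1$, so $\iota d_0+k-2<\iota d-1$ and the integral is zero. If
$p_2\notin C_0$, then $k\leq d'$, and
$$\iota d-1-j\geq\iota d_0+\iota(d'-1)>\iota d_0+k-2 .$$
So the power of $\psi$ already vanishes on $T$.
\end{proof}

A lower bound of the following type is proved in \cite[\S 3]{OAI}. We include a
proof by a different argument.

\begin{lemma}\label{lem:lower}
We have $u_d(1)\geq 1/(\iota d)!$.
\end{lemma}

\begin{proof}
On the universal curve over $M_d$, the relative dualizing sheaf twisted by
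$p_1+p_2$ has a unique section with residue one along $p_1$. It equals $dt/t$ for
a formal coordinate $t$ along $p_1$, unique up to a scalar. Fix local coordinates
on $X$ at $o$ and expand the universal map in powers of $t$. The coefficients of
$t^w$ are then global sections of $\psi^{\otimes w}$. We say that they have weight
$w$.

Over $M_d^\circ$, the $\mathbb G_m$-bundle of choices of $t$ is the smooth space
of maps $f:(\P^1,0)\to(X,o)$ of degree $d$, which has dimension $\iota d$. Fix such
an $f$ and write $f^*T_X=\bigoplus\cO(b_\nu)$, with $b_\nu\geq 0$. The common
kernel of the differentials at $f$ of the coefficients of weight at most $w$
consists of the sections of $f^*T_X$ vanishing at $0$ to order greater than $w$.
Its dimension $\sum\max(b_\nu-w,0)$ decreases strictly with $w$ until it is zero.
Hence we can choose $\iota d$ coefficients with independent differentials at $f$,
of weights $w_1,\dots,w_{\iota d}$ with $w_j\leq j$.

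These sections are algebraically independent on a component $W$ of $W_d$, whose
general point has no automorphisms. Counting their monomials, we see that the
volume of $\psi$ on $W$ is at least $1/\prod w_j\geq 1/(\iota d)!$. Since $\psi$
is nef, this volume equals $\int_W\psi^{\iota d-1}$, and the other components of
$W_d$ contribute nonnegatively to $u_d(1)$.
\end{proof}

Let $*$ be the small quantum product on the even cohomology of $X$. Its parameter
$q$ has degree $\iota$.

\begin{lemma}\label{lem:nonzero}
We have $H^{*(m+1)}*c_r(E)\neq 0$.
\end{lemma}

\begin{proof}
Since $2\iota>n+1$, we can write $H*\gamma=H\gamma+q\,D\gamma$, where
$|D\gamma|=|\gamma|+1-\iota$. Apply the divisor equation and the topological
recursion relation \cite{KM} to
$\langle\psi^{\iota d-1-|\gamma|}\pt,H,\gamma\rangle_d$. As $H\cdot\pt=0$, for
$d\geq 3$ we obtain
\begin{equation}\label{eq:rec}
d\,u_d(\gamma)=u_d(H\gamma)+u_{d-1}(D\gamma).
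\end{equation}

For $|\gamma|<\iota$ and $d\geq 3$ put
$v_d(\gamma)=u_d(\gamma)/(d^{|\gamma|}u_d(1))$. We claim that:
\begin{itemize}
\item[(i)] $v_d(H\gamma)=v_d(\gamma)$ if $|\gamma|\leq\iota-2$, so that
$v_d(H^j)=1$ for $j<\iota$;
\item[(ii)] for fixed $\gamma$, the sequence $v_d(\gamma)$ is bounded;
\item[(iii)] $v_d(c_r(E))\geq\varepsilon^r$ for some $\varepsilon>0$ independent of
$d$.
\end{itemize}
Item (i) follows from (\ref{eq:rec}), since $D\gamma=0$ in that range. For (ii),
compare a smooth form representing $\gamma$ with a K\"ahler form in the class $H$.
This gives a constant $C$ such that $|\gamma\cdot T|\leq C\,H^{|\gamma|}\cdot T$
for all subvarieties $T$ of dimension $|\gamma|$. Now use Lemma
\ref{lem:positive}. For (iii), choose a rational $\varepsilon>0$ such that the
$\Q$-twisted bundle $E\langle-\varepsilon H\rangle$ is nef. Its Chern classes are
nonnegative on subvarieties \cite[Thm.~8.2.1]{L}, and
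$$c_r(E)=\sum_{j=0}^r(\varepsilon H)^{r-j}c_j(E\langle-\varepsilon H\rangle).$$
So $c_r(E)-\varepsilon^rH^r$ is nonnegative on effective cycles, and Lemma
\ref{lem:positive} applies again.

Set $\gamma_j=D(H^jc_r(E))$ for $0\leq j\leq m$. These classes have degree at
most $n+1-\iota<\iota$. Since $H^{m+1}c_r(E)=0$, and since terms in $q^2$ vanish
for degree reasons,
$$H^{*(m+1)}*c_r(E)=q\sum_{j=0}^mH^{m-j}\gamma_j .$$
Suppose that this is zero. Then $\sum_jv_d(\gamma_j)=0$ for all $d\geq 3$, by (i).

Iterating (\ref{eq:rec}) gives
$u_d(c_r(E))=\sum_jd^{-j-1}u_{d-1}(\gamma_j)$. As $|\gamma_j|=r+j+1-\iota$, for
$d\geq 4$ this reads
$$d^{\iota}\,\frac{u_d(1)}{u_{d-1}(1)}\,v_d(c_r(E))
=\sum_{j}\Big(1-\frac1d\Big)^{|\gamma_j|}v_{d-1}(\gamma_j).$$
By (ii) and the vanishing of $\sum_jv_{d-1}(\gamma_j)$, the right hand side is
$O(1/d)$. By (iii) we get $u_d(1)/u_{d-1}(1)=O(d^{-\iota-1})$. Hence
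$u_d(1)\leq C^d/(d!)^{\iota+1}$ for some constant $C$. But Lemma \ref{lem:lower}
gives $u_d(1)\geq\iota^{-\iota d}/(d!)^{\iota}$, a contradiction for large $d$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:bound}]
Extend the generators $x_j$ of (\ref{eq:borel}) to $X$. Since $c_r(E)=[Y]$, we
have $f_k(x_1,\dots,x_t)\,c_r(E)=0$ on $X$ for every $k$.

Suppose that $c-r>h-i$, that is, $r+h<\iota$. Quantum and classical products agree
in degrees less than $\iota$, so the same identities hold for the quantum product.
In the polynomial ring, $x_1^{m+1}$ belongs to the ideal $(f_1,\dots,f_t)$. As $*$
is commutative and associative, it follows that $H^{*(m+1)}*c_r(E)=0$. This
contradicts Lemma \ref{lem:nonzero}.
\end{proof}

\section{Determining $E$}\label{sec:E}

We can now settle the case of Picard number one.

\begin{prop}\label{prop:pic1}
Under the assumptions of \ref{ssec:conv}, one of {\rm (1)--(4)} of Theorem
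\ref{thm:main} holds.
\end{prop}

By Theorem \ref{thm:known}(a), Proposition \ref{prop:B} and Lemma \ref{lem:2h}, we
may assume that $Y$ appears in the table of \ref{ssec:homog}.

\begin{lemma}\label{lem:c=r}
For these varieties $c=r$.
\end{lemma}

\begin{proof}
Since $2g<m<2i$, Proposition \ref{prop:bound} applies. It leaves only the
possibility that $c=r+1$ and $Y$ lies in the lower part of the table. Assume this.
Then $E'=E(-1)$ has splitting type $(1,0,\dots,0)$ on every line of $X$.

We use the notation of \ref{ssec:div}. The sheaf $\Lambda=p_*\ev^*E(-2)$ is a line
bundle on $M$, and $p^*\Lambda(\eta)$ is a subbundle of $\ev^*E'$. Restricting to
$\sigma$, we see that $\Lambda$ is a subbundle of $E'_y\otimes\cO_M$. The quotient
$\ev^*E'/p^*\Lambda(\eta)$ is trivial on the fibers of $p$, so it is the pull-back
of $E'_y/\Lambda$. Put $\omega=-c_1(\Lambda)$. Then $\ev^*c(E')=1+\eta/(1-\omega)$,
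and so
\begin{equation}\label{eq:omega}
\omega^r=0,\qquad \omega=\tau(c_2(E')),\qquad\omega^2=\tau(c_3(E')).
\end{equation}
Moreover $\cE_2=\Lambda\otimes\psi^{\otimes 2}$, so Lemma \ref{lem:class} gives
\begin{equation}\label{eq:even}
[\cC]=\psi^r(2\psi-\omega)\cap[M].
\end{equation}
In particular $\psi^r\neq 0$ in $H^*(M,\Q)$.

Suppose that $Y$ is exceptional. Then $b_4(X)=1$, so $\omega$ is a rational
multiple of $\psi$. As $\omega^r=0$, we get $\omega=0$ in $H^2(M,\Q)$. By
(\ref{eq:even}), every integral class on $M$ has even degree on $\cC$. But
$H^*(X,\Z)\to H^*(Y,\Z)$ is surjective, so Lemma \ref{lem:onto} provides one whose
degree on $\cC$ is one. This is a contradiction.

Now let $Y=\SG(2,2l)$ and $u=2l-4\geq 2$. The class $\alpha=\tau(c_2(S))$ of
\ref{ssec:B} extends to an integral class on $M$. On $\cC$ we have $\alpha^2=0$,
and
$$\int_\cC\alpha\psi^u=\int_{\cC_A}\psi^u=1 .$$
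Hence $\psi^2$ and $\psi\alpha$ are independent on $\cC$, and $\psi^r\alpha\neq 0$
in $H^*(M,\Q)$. By (\ref{eq:even}), we will have the same parity contradiction
once we show that $\alpha\omega=0$ in $H^*(M,\Q)$.

Since $m\geq 7$, the space $H^4(X,\Q)$ is spanned by $H^2$ and $c_2(S)$, and
$H^6(X,\Q)$ by $H^3$ and $Hc_2(S)$. By (\ref{eq:tau}) and (\ref{eq:omega}) we have
$\omega=\lambda\psi+\mu\alpha$, and $\omega^2$ is a combination of $\psi^2$ and
$\psi\alpha$. If $\mu=0$, then $\omega=0$ as before. If $\mu\neq 0$, then
$\alpha^2$ is a combination of $\psi^2$ and $\psi\alpha$ on $M$. Restricting to
$\cC$ shows that this combination is zero, so $\alpha^2=0$ on $M$. Then
$0=\omega^r\alpha=\lambda^r\psi^r\alpha$. Thus $\lambda=0$ and
$\alpha\omega=\mu\alpha^2=0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:pic1}]
By Lemma \ref{lem:c=r}, $E(-1)$ is trivial on every line of $X$. On a Fano
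manifold of Picard number one, a bundle that is trivial on all the curves of an
unsplit covering family is trivial \cite[(1.2)]{AW}. So $E=\cO(1)^{\oplus r}$.

Thus $Y$ is the smooth complete intersection of $r$ members of $|H|$. Replacing
them by general linear combinations, Bertini's theorem gives smooth varieties
$Y\subset X_1\subset\dots\subset X_r=X$, each an ample divisor on the next. By
Theorem \ref{thm:known}(b), $Y\subset X_1$ is $\SG(2,2l)\subset\Gr(2,2l)$ or
$F_4/P_4\subset E_6/P_1$. By the same theorem, $X_1$ is not an ample divisor on
any manifold. Hence $r=1$.
\end{proof}

\section{Proof of the main Theorem}\label{sec:proof}

From now on $Y$ is an arbitrary homogeneous projective manifold of dimension
$m\geq 2$, with an ample extension $(X,E)$. By the Borel--Remmert theorem, $Y$ is
the product of an abelian variety and a rational homogeneous variety.

The second factor is not a point, as in \cite{dFL1}. Indeed, otherwise Theorem
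\ref{thm:lef} would give $b_1(X)=2m$ and $H^2(X,\Q)=\wedge^2H^1(X,\Q)$, and the
$(m+1)$-th power of an ample class on $X$ would vanish. So $K_Y$ is not nef.

The next lemma is in the spirit of the comparison of extremal rays in \cite{AO}.

\begin{lemma}\label{lem:extend}
If $m\geq 3$, some elementary Mori contraction $\pi:Y\to Z$ extends to an
elementary Mori contraction $\varphi:X\to Z$. A general fiber of $\varphi$, with
the restriction of $E$, is an ample extension of the fiber of $\pi$.
\end{lemma}

\begin{proof}
By adjunction $K_X+\det E$ is not nef. By the cone theorem it is negative on some
$K_X$-negative extremal ray $R$. Let $\varphi:X\to Z'$ be its contraction. Every
rational curve $C$ in $R$ satisfies $-K_X\cdot C>\det E\cdot C\geq r$. So the
Ionescu--Wi\'sniewski inequality \cite{Wi} gives
$$\dim{\rm Exc}(\varphi)+\dim\Phi\geq n+r$$
for every nontrivial fiber $\Phi$. In particular $\dim\Phi\geq r$. Note also that
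$Y$ meets every subvariety of dimension at least $r$, since $c_r(E)$ is positive.

We claim that $\varphi|_Y$ is not finite. Otherwise all nontrivial fibers have
dimension $r$, and ${\rm Exc}(\varphi)=X$. A general fiber $\Phi$ is then an
$r$-fold with an ample bundle of rank $r$ whose adjoint bundle is not nef. By
\cite{YZ} this forces $(\Phi,E|_\Phi)=(\P^r,\cO(1)^{\oplus r})$. So
$Y\cdot\Phi=1$, and $Y\to Z'$ is finite and birational, hence an isomorphism. This
is impossible, since $X$ and $Y$ have the same Picard number.

Therefore $R$ is also a $K_Y$-negative extremal ray of $Y$, and its contraction
$\pi:Y\to Z$ is the Stein factorization of $\varphi|_Y$. The rational curves of $Y$
are free in $X$, so $\varphi$ is of fiber type. All its fibers meet $Y$, so the
finite map $Z\to Z'$ is surjective. For a general fiber $\Phi$, the intersection
$\Phi\cap Y$ is smooth, of positive dimension and of codimension $r$ in $\Phi$. It
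is connected by the Lefschetz--Sommese theorem. Hence $Z\to Z'$ is birational, and
so an isomorphism.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Take $\pi$ and $\varphi$ as in Lemma \ref{lem:extend}. The map $\pi$ is induced by
a projection $G/P\to G/P'$ of one factor of $Y$, with $G$ simple. So $Z$ is
homogeneous, and the fiber $F$ of $\pi$ is rational homogeneous of Picard number
one. If $Z$ is a point we are done by Proposition \ref{prop:pic1}.

Assume that $b=\dim F<m$, and let $\Phi\supset F$ be a general fiber of $\varphi$.
We claim that, with coefficients in any field:
\begin{itemize}
\item[(i)] $H^j(X)\to H^j(F)$ is surjective for $j\leq b$;
\item[(ii)] if $j\leq m$, a class in $H^j(X)$ that vanishes on $F$ vanishes on
$\Phi$.
\end{itemize}
Since $F$ is a Schubert variety of $G/P$, the map $H^*(Y)\to H^*(F)$ is surjective.
Together with Theorem \ref{thm:lef} this gives (i). By the Leray--Hirsch theorem,
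the kernel of this map is generated by $\pi^*H^{>0}(Z)$. So a class $x$ as in (ii)
satisfies $x|_Y=\sum\pi^*z_\nu\cdot x_\nu$, with $z_\nu\in H^{>0}(Z)$. By Theorem
\ref{thm:lef} the $x_\nu$ extend to $X$, and $x=\sum\varphi^*z_\nu\cdot x_\nu$.
This proves (ii).

There is a line bundle on $Y$ that restricts to the ample generator of $\Pic(F)$.
Let $L$ be its extension to $X$. We claim that $F\cong\P^b$. Otherwise $b\geq 3$,
and Proposition \ref{prop:pic1}, applied to $F\subset\Phi$, leaves three cases.

If $F=Q^b$ with $b$ even, then $\Phi$ is a projective space or a quadric of larger
dimension. So $H^b(\Phi,\Q)$ has rank one while $H^b(F,\Q)$ has rank two. This
contradicts (i).

If $F=Q^b$ with $b$ odd, then $L^{(b+1)/2}$ vanishes modulo $2$ on $F$. It does not
vanish modulo $2$ on $\Phi$, which contains a linear space of dimension $(b+1)/2$.
This contradicts (ii).

If $\Phi$ is $\Gr(2,2l)$ or $E_6/P_1$, then $H^*(\Phi,\Q)$ is generated by groups
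$H^j$ with $j<b$, on which the restriction to $F$ is bijective. By (i),
$H^*(X,\Q)\to H^*(\Phi,\Q)$ is surjective. By (ii),
$H^{b+1}(\Phi,\Q)\to H^{b+1}(F,\Q)$ is then injective. But the ranks of these two
groups are $l$ and $l-1$ in the first case, and $3$ and $2$ in the second.

So $F\cong\P^b$. The class $L^{b+1}$ vanishes on $F$ and not on $\Phi$, where $L$
is ample. By (ii) we get $2b+2>m$, that is, $\dim Z\leq b+1$.

Finally, let $c\geq r$ be the degree of $E$ on a line of $F$. Then
$-K_\Phi=(b+1+c)L|_\Phi$ and $\dim\Phi=b+r$. By the Kobayashi--Ochiai theorem
\cite{KO}, $(\Phi,L|_\Phi)=(\P^{b+r},\cO(1))$ and $c=r$. Every fiber of $\varphi$
meets $Y$ in dimension $b$, so $\varphi$ is equidimensional. An equidimensional
morphism from a manifold onto a normal variety, with a relatively ample line bundle
inducing $(\P^{b+r},\cO(1))$ on the general fiber, is a projective bundle
\cite[(2.12)]{F2}. On each fiber $E\otimes L^{-1}$ is trivial on all lines, hence
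trivial. This is case (5).
\end{proof}

\begin{rmk}
The vector bundle cannot be dropped from the hypotheses. The variety
$G_2/P_2\subset\P^{13}$ has the rational cohomology of $\P^5$. It is therefore an
ample subvariety in the sense of Ottem, by \cite[Thm.~7.1]{Ot}, although it has no
ample extension. We also used the ampleness of $E$ in an essential way, so our
results do not cover the non-ample bundles allowed in \cite[Thm.~1.2]{MOS}.
\end{rmk}

\section{Projective bundles and homogeneous fibrations}\label{sec:fibrations}

The bound $\dim Z\leq b+1$ is the only obstruction for a $\P^b$-bundle to extend
as in case (5). The construction is a variant of Gieseker's examples of ample
bundles, see \cite[Ex.~6.3.17]{L}.

\begin{prop}\label{prop:exist}
Let $V$ be a vector bundle of rank $v$ on a projective manifold $Z$ of dimension
$t$, with $1\leq t\leq v$. Then $\P(V)$ has an ample extension of rank $t$, with
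$X=Z\times\P^{t+v-1}$.
\end{prop}

\begin{proof}
Let $\cO(1)$ be very ample on $Z$. After a twist we may assume that $V$ is globally
generated. We claim that the sections of $V(d)$ with infinitely many zeros form a
cone of codimension at least $d+1$.

It is enough to consider the zeros in an open set on which $V$ is trivialized by
global sections $e_1,\dots,e_v$. It is also enough to bound the codimension in each
affine subspace $\{s+\sum f_je_j\}$, where $s$ is fixed and $f_j\in H^0(\cO(d))$.
Impose the vanishing of the $v\geq t$ components one at a time. If the final zero
set is infinite, then for some $j$ the $j$-th component vanishes on a positive
dimensional irreducible component of the zero set of the previous ones. For fixed
$f_1,\dots,f_{j-1}$, this confines $f_j$ to finitely many affine subspaces of
codimension at least $d+1$. The claim follows.

For $d\geq t+v$, a general subspace $W\subset H^0(V(d))$ of dimension $t+v$
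generates $V(d)$, and each nonzero element of $W$ has finitely many zeros. Let $K$
be the kernel of $W\otimes\cO_Z\to V(d)$. The tautological bundle of $\P(K^\vee)$
defines a morphism to $\P(W^\vee)$ whose fibers are these zero sets. So $K^\vee$ is
ample, and hence so is $E=K^\vee\boxtimes\cO(1)$ on $X=Z\times\P(W)$. The
composition $K\to W\otimes\cO\to\cO_{\P(W)}(1)$ is a section of $E$, with zero
scheme $\P(V(d))\cong\P(V)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:list}]
Projective spaces, quadrics, $\SG(2,2l)$ and $F_4/P_4$ are ample divisors. The
remaining products in the list are covered by Proposition \ref{prop:exist}. So are
the two flag varieties, which are $\P^{l-1}$-bundles over $\P^l$.

Conversely, let $Y$ have an ample extension. If $m=2$, then $Y$ is not abelian, so
it is $\P^2$ or the product of $\P^1$ and a curve. If $m\geq 3$, we only need to
consider case (5) of Theorem \ref{thm:main}. There $Y\to Z$ is induced by a map
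$G/P\to G/P'$ with fiber $\P^b$, and $\dim G/P'\leq\dim Z\leq b+1$. If $P'=G$, then
$Y=\P^b\times Z$.

Otherwise the Dynkin diagram of $G$ properly contains a diagram of type $A_b$, or
one of type $C_{(b+1)/2}$ with $b\geq 3$. In the second case $G$ is not simply
laced, and $\dim G/P'\geq 2\,{\rm rk}\,G-1\geq b+2$, which is too large. In the
first case $\dim G/P'\geq{\rm rk}\,G\geq b+1$. Equality forces $G$ to be of type
$A_{b+1}$ and $Z=G/P'=\P^{b+1}$. So $Y$ is one of the two flag varieties.
\end{proof}

As in \cite{MOS}, non extendability passes to fibrations.

\begin{cor}
Let $\pi:Y\to Z$ be a smooth morphism of projective manifolds. Suppose that its
fibers are rational homogeneous varieties of dimension $b\geq 2$ which are not in
the list of Theorem \ref{thm:list}. Then $Y$ has no ample extension of rank $r<b$.
\end{cor}

\begin{proof}
By \cite{dFL2}, a smooth morphism with rationally connected fibers of dimension
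greater than $r$ extends to $X$. A general fiber of the extension would give an
ample extension of a fiber of $\pi$.
\end{proof}

The bound on $r$ is sharp. For any $F$ of dimension $b$, the product
$F\times\P^{b}$ has an ample extension of rank $b$, by Proposition
\ref{prop:exist}.

\end{document}
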